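\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\NP}{\textup{(NP)}}

\title{A short proof of the existence of a positive hyperbolic orbit
in three-dimensional Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
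A simple periodic orbit of a non-degenerate three-dimensional Reeb flow is
elliptic, negative hyperbolic or positive hyperbolic. Shibata proved that,
on a closed connected manifold, the last type occurs as soon as there are
three simple orbits. We give a short proof of this theorem, in which flows
with and without elliptic orbits are treated together. If the last type is
absent, then the linking number with a fixed hyperbolic orbit is unchanged
at almost every step of the $U$ tower in embedded contact homology. At such
a step a $U$-curve breaks along that orbit. A count based on the Weyl law
shows that a typical step admits such breakings along only boundedly many
orbits. The argument applies to curves of any genus, and it does not use
the theorem that there are two or infinitely many simple orbits.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and the main result}

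Throughout, $Y$ is a closed connected three-manifold with a contact form
$\lambda$, contact structure $\xi=\ker\lambda$ and Reeb vector field
$X_\lambda$. An embedded periodic orbit of $X_\lambda$ is called simple.
We assume that $\lambda$ is non-degenerate: for no periodic orbit, simple
or not, is $1$ an eigenvalue of the linearized return map on $\xi$. A
simple orbit is then elliptic, positive hyperbolic or negative hyperbolic,
according as the eigenvalues are non-real, positive or negative.

A periodic orbit always exists, by Taubes \cite{TW}, and so does a second
simple orbit \cite{HT,CH}. If there are exactly two, then both are elliptic
and $Y$ is $S^3$ or a lens space \cite{HT}. Otherwise there are infinitely
many. This is due to Cristofaro-Gardiner, Hutchings and Pomerleano
\cite{CHP} when $c_1(\xi)$ is torsion, and to Colin, Dehornoy and Rechtman
\cite{CDR} in general.

Question 1.8 of \cite{CHP} asks whether a simple positive hyperbolic orbit
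must exist when $Y$ is not $S^3$ or a lens space. For $b_1(Y)>0$ this is a
direct consequence of the non-vanishing of the odd part of embedded contact
homology (ECH) \cite[Proposition 1.9]{CHP}. When stable and unstable
manifolds meet transversely, Asaoka and Shibata \cite{AS} obtained
infinitely many such orbits from the existence of three simple orbits.
Shibata answered the question in general by the following theorem.

\begin{theorem}[Shibata \cite{S2}]\label{thm:main}
If a non-degenerate contact form on a closed connected three-manifold has
three or more simple periodic orbits, then one of them is positive
hyperbolic.
\end{theorem}

For $b_1(Y)=0$, his proof has three parts. Flows with finitely many simple
orbits are covered by the main theorem of \cite{CHP}, which rests on global
surfaces of section and a theorem of Franks. Flows with infinitely many
simple orbits, one of which is elliptic, are treated in \cite{S1} by a long
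case analysis of broken curves. Flows without elliptic orbits are treated
in \cite{S2}, by a study of genus zero curves and a system of weights on
the orbits.

We replace all three parts by a direct proof of the next statement.

\begin{theorem}\label{thm:two}
Let $b_1(Y)=0$, and suppose that no simple orbit is positive hyperbolic.
Then there are exactly two simple orbits, and both are elliptic.
\end{theorem}

The proof takes as given only the general facts on holomorphic curves and
ECH that are stated in Sections~\ref{subsec:curves} and~\ref{subsec:ech}.

\subsection{Idea of the proof and the organization of the paper}

Under the hypotheses of Theorem~\ref{thm:two}, all but finitely many
null-homologous ECH generators form a sequence $\alpha_0,\alpha_1,\ldots$
with $U\alpha_k=\alpha_{k-1}$. The action of $\alpha_K$ has order
$\sqrt K$.

Let $\eta$ be a hyperbolic orbit. The linking number of $\alpha_k$ with
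$\eta$ is monotone in $k$, takes values in a discrete set, and is at most a
constant times the action. Hence it changes in only $O(\sqrt K)$ of the
first $K$ steps. At any other step we let the base point of $U$ tend to
$\eta$. The $U$-curve then breaks along an orbit set that contains $\eta$.

For a typical step, the Fredholm index bounds the size of the hyperbolic
part of this orbit set, and its action is confined to boundedly many
intervals of bounded length. Periodic orbits are so sparse that only
boundedly many orbit sets meet these conditions. So we never have to
determine how the curve breaks, and we conclude that there are finitely
many hyperbolic orbits. A short computation with linking numbers then shows
that there are none.

Several ingredients come from earlier work. Averaging an index along the
$U$ tower goes back to \cite{HT,CHP}. Counting generators, deducing that
orbits are sparse by adding one orbit to a generator, and forcing a curve
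to break by moving the base point are ideas of Shibata \cite{S1,S2}. The
monotone linking number is the knot filtration of Hutchings
\cite[Lemma 5.1]{H3}, introduced there for an elliptic orbit; see also
\cite{W}, and \cite{Si} for the general intersection theory. The relation
between linking numbers and periods in Section~\ref{sec:mainproof} is close
to one in \cite{CHHL}. We prove each of these in the form needed. What we
add is the use of the discreteness of the filtration at hyperbolic orbits,
together with the two counts in Lemmas~\ref{lem:window}
and~\ref{lem:average}(b).

Section~\ref{sec:preliminaries} collects the background, and
Section~\ref{sec:estimates} contains the counting estimates. The breaking
is produced in Section~\ref{sec:breaking}. The number of hyperbolic orbits
is bounded in Section~\ref{sec:finite}, and both theorems are proved in
Section~\ref{sec:mainproof}.

\section{Preliminaries}\label{sec:preliminaries}

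In this section $b_1(Y)=0$. Put $n=|H_1(Y;\Z)|$.

\subsection{Orbit sets and holomorphic curves}\label{subsec:curves}

An orbit set is a finite, possibly empty, sum $\alpha=\sum m_i\gamma_i$ of
distinct simple orbits with positive integer multiplicities. We put
$|\alpha|=\sum m_i$, and we write $\alpha=\alpha^e+\alpha^h$ for the
splitting into elliptic and hyperbolic orbits. Every function on simple
orbits is extended additively to orbit sets. For example, the period
extends to the action $A$. Only finitely many orbit sets have action below
a given bound.

Fix a trivialization $\tau$ of $\xi$ along each simple orbit $\gamma$, and
let $\theta_\gamma$ be the rotation number of the linearized flow with
respect to $\tau$. It is irrational for elliptic $\gamma$. It lies in $\Z$
for positive hyperbolic $\gamma$, and in $\frac12+\Z$ for negative
hyperbolic $\gamma$. The $q$-fold cover of $\gamma$ has Conley--Zehnder
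index $\mu_\tau(\gamma^q)=\lfloor q\theta_\gamma\rfloor+\lceil
q\theta_\gamma\rceil$.

Choose a countable dense set of points of $Y$ lying on no periodic orbit,
and call them base points. Fix a $\lambda$-compatible almost complex
structure $J$ on $\R\times Y$ that is generic for all base points. Let
$\pi_Y:\R\times Y\to Y$ be the projection. A \emph{curve} is an irreducible
somewhere injective $J$-holomorphic curve of finite energy. It is trivial
if it is a cylinder $\R\times\gamma$. A \emph{current} is a finite sum of
curves with positive integer coefficients, and it is trivial if all these
curves are. Let $\Mcal(\alpha,\beta)$ be the set of currents whose positive
ends add up to $\alpha$ and whose negative ends add up to $\beta$. For such
a current Stokes' theorem gives $A(\alpha)\ge A(\beta)$, with equality only
if it is trivial. A curve $C$ has Fredholm index
\begin{equation}\label{eq:ind}
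 \ind(C)=-\chi(C)+2c_\tau(C)
 +\sum_{\text{positive ends}}\mu_\tau(\gamma^q)
 -\sum_{\text{negative ends}}\mu_\tau(\gamma^q),
\end{equation}
where $c_\tau$ is the relative first Chern number of $\xi$ and $\chi(C)$ is
the Euler characteristic of the punctured domain.

Since $H_2(Y;\Z)=0$, the ECH index of a current in $\Mcal(\alpha,\beta)$ is
an integer $I(\alpha,\beta)$ that depends only on $\alpha$ and $\beta$. It
satisfies $I(\alpha,\beta)+I(\beta,\delta)=I(\alpha,\delta)$. We use the
following standard facts.

\begin{enumerate}[label=(C\arabic*)]
\item\label{c:wind}
Near an end at $\gamma^q$, a nontrivial curve is disjoint from
$\R\times\gamma$. The winding number $w$ of this end around $\gamma$, with
respect to $\tau$, satisfies $w\le\lfloor q\theta_\gamma\rfloor$ at a
positive end and $w\ge\lceil q\theta_\gamma\rceil$ at a negative end
\cite{HWZ}, \cite[\S5.1]{H2}.

\item\label{c:low}
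Every current has $I\ge0$, with equality exactly when it is trivial. A
current with $I=1$ is the sum of a trivial current and one curve of
Fredholm index one. Each end of this curve at a negative hyperbolic orbit
has multiplicity at most two \cite[Proposition 3.7 and \S3.9]{H2}.

\item\label{c:compact}
Let $C_j\in\Mcal(\alpha,\beta)$ be nontrivial curves of bounded genus, and
let $z_j\in\pi_Y(C_j)$ converge to $x$. Then there are orbit sets
$\alpha=\Theta_0,\ldots,\Theta_p=\beta$ and currents
$\Dcal_i\in\Mcal(\Theta_{i-1},\Theta_i)$ such that $x\in\pi_Y(\Dcal_i)$ for
some $i$. This is the compactness theorem of \cite{BEHWZ}, applied to $C_j$
with one marked point over $z_j$. The $\Dcal_i$ are the levels of a limit
building, regarded as currents.
\end{enumerate}

\subsection{ECH, the \texorpdfstring{$U$}{U}-map and the Weyl law}
\label{subsec:ech}

An ECH generator is an orbit set in which no hyperbolic orbit has
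multiplicity above one. For $\Gamma\in H_1(Y;\Z)$, the generators in the
class $\Gamma$ span a chain complex over $\F=\Z/2$ with homology
$\ECH(Y,\lambda,\Gamma)$; see \cite{H2}. We fix an integer grading whose
differences are given by $I$. The differential has degree $-1$. The parity
of $I(\alpha,\beta)$ is that of the total number of positive hyperbolic
orbits in the generators $\alpha$ and $\beta$ \cite[Proposition 1.6(c)]{H1}.

For a base point $z$, a \emph{$U$-curve} is a current with $I=2$ between
two generators that passes through $(0,z)$. Counting $U$-curves defines a
chain map of degree $-2$. The induced map $U$ on homology does not depend
on $z$ \cite[\S2.5]{HT}. We need three more facts.

\begin{enumerate}[label=(E\arabic*)]
\item\label{e:curve}
A $U$-curve is a disjoint union $(\R\times\sigma)\sqcup C$. Here $\sigma$
is an orbit set, and $C$ is a curve through $(0,z)$ with $\ind(C)=I(C)=2$
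\cite[Proposition 3.7]{H2}, \cite[Lemma 2.6]{HT}.

\item\label{e:tower}
As a graded $\F[U]$-module, $\ECH(Y,\lambda,\Gamma)$ is the direct sum of a
finite-dimensional module and a shifted copy of $\F[U,U^{-1}]/U\F[U]$. This
follows from Taubes's isomorphism with monopole Floer cohomology \cite{T}
and from \cite[Propositions 22.2.3 and 35.3.1]{KM}.

\item\label{e:weyl}
For a nonzero class $x\in\ECH(Y,\lambda,\Gamma)$, let $c(x)$ be the
infimum of the $L$ such that $x$ is represented by a sum of generators of
action less than $L$. If $x_k$ are nonzero homogeneous classes of degrees
$d_k\to\infty$, then $c(x_k)^2/d_k$ tends to
$\Vol(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. This is the Weyl law
\cite[Theorem 1.3]{CHR}.
\end{enumerate}

\subsection{The mean index}

For a curve $C$, let $g(C)$ be its genus, and let $h(C)$ be the number of
its ends at covers of hyperbolic orbits.

\begin{lemma}\label{lem:mean}
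There is a real function $\rho$ on simple orbits such that $|\rho|/A$ is
bounded and every curve $C\in\Mcal(\alpha,\beta)$ satisfies
\[
 2g(C)+h(C)\le\ind(C)+2-\bigl(\rho(\alpha)-\rho(\beta)\bigr).
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:mean}]
As $H^2(Y;\Z)$ has order $n$, the line bundle $\xi^{\otimes n}$ has a
nowhere vanishing section. Let $v(\gamma)$ be its winding number along
$\gamma$ with respect to $\tau^{\otimes n}$, and set
$\rho(\gamma)=2\theta_\gamma-2v(\gamma)/n$. This is twice the rotation
number of the linearized flow relative to a local $n$-th root of the
section. The angular speed of the linearized flow relative to such roots is
bounded, by compactness. So $|\rho|/A$ is bounded.

Computing the relative Chern number with this section gives
$nc_\tau(C)=v(\beta)-v(\alpha)$. Hence \eqref{eq:ind} can be written as
\[
 \ind(C)=2g(C)-2+\rho(\alpha)-\rho(\beta)
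 +\sum_{\text{ends}}\Bigl(1\pm\bigl(\mu_\tau(\gamma^q)-2q\theta_\gamma\bigr)\Bigr),
\]
where $\pm$ is the sign of the end. A summand equals $1$ if $\gamma$ is
hyperbolic, and it is positive if $\gamma$ is elliptic.
\end{proof}

\subsection{Linking numbers}

Disjoint oriented knots in $Y$ have a symmetric linking number
$\lk\in\frac1n\Z$. For a simple orbit $\gamma$, let $u_\gamma\in\frac1n\Z$
be the linking number of $\gamma$ with its push-off along $\tau$. Define a
function $\ell_\gamma$ on simple orbits by
\[
 \ell_\gamma(\gamma)=\theta_\gamma+u_\gamma,\qquad
 \ell_\gamma(\delta)=\lk(\gamma,\delta)\quad(\delta\ne\gamma).
\]
If $\gamma$ has multiplicity $m\ge0$ in an orbit set $\alpha$, then
\begin{equation}\label{eq:values}
 \ell_\gamma(\alpha)\in m\theta_\gamma+\tfrac1n\Z.
\end{equation}

\begin{lemma}\label{lem:link}
For each simple orbit $\gamma$, the ratio $|\ell_\gamma|/A$ is bounded.
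Every nontrivial curve $C\in\Mcal(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:link}
 \ell_\gamma(\alpha)-\ell_\gamma(\beta)
 =C\cdot(\R\times\gamma)+\sum_{\text{ends at covers of }\gamma}|q\theta_\gamma-w|,
\end{equation}
where $q$ and $w$ are the multiplicity and the winding number of the end.
The intersection number $C\cdot(\R\times\gamma)$ is nonnegative, and it
vanishes only if $C$ is disjoint from $\R\times\gamma$. In particular,
$\ell_\gamma(\alpha)\ge\ell_\gamma(\beta)$ whenever
$\Mcal(\alpha,\beta)\ne\varnothing$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:link}]
Take a tubular neighborhood $\R/\Z\times D^2$ of $\gamma$ that induces
$\tau$. Let $t\in\R/\Z$ be the first coordinate, and let $r$ and
$\varphi\in\R/\Z$ be polar coordinates on $D^2$. The class
$\lk(\gamma,\cdot)$ is represented by a closed one-form $\omega$ on
$Y\setminus\gamma$ that equals $d\varphi+u_\gamma\,dt$ near $\gamma$. The
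$D^2$-component of $X_\lambda$ is $O(r)$, while $|d\varphi|=O(1/r)$. So
$\omega(X_\lambda)$ is bounded. Integrating it over the orbits
$\delta\ne\gamma$ proves the first claim.

By \ref{c:wind} and positivity of intersections, $C$ meets $\R\times\gamma$
in finitely many points, each with positive multiplicity. Remove small
discs around these points, cut off the ends of $C$, and apply Stokes'
theorem to $\pi_Y^*\omega$. The discs contribute $C\cdot(\R\times\gamma)$.
Over a slice of an end at $\delta^q$, oriented like $\delta$, the form has
integral $q\ell_\gamma(\delta)$ if $\delta\ne\gamma$. If $\delta=\gamma$,
the integral is $w+qu_\gamma=q\ell_\gamma(\gamma)-(q\theta_\gamma-w)$.
Therefore
\[
 C\cdot(\R\times\gamma)=\ell_\gamma(\alpha)-\ell_\gamma(\beta)
 -\sum_{\text{ends at covers of }\gamma}\pm(q\theta_\gamma-w),
\]
where $\pm$ is the sign of the end. Each summand is nonnegative by
\ref{c:wind}, which gives \eqref{eq:link}. The last claim follows by adding
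over the curves of a current, since trivial curves contribute zero.
\end{proof}

\section{Estimates in the absence of positive hyperbolic orbits}
\label{sec:estimates}

In Sections~\ref{sec:estimates}--\ref{sec:finite} we work under the
hypothesis
\[
 \NP:\quad b_1(Y)=0\quad\text{and no simple orbit is positive hyperbolic}.
\]
From here on, ``elliptic orbit'' and ``hyperbolic orbit'' refer to simple
orbits.

\subsection{Counting generators and orbit sets}

Let $Q(L)$ be the number of ECH generators, in all classes, of action less
than $L$. The following lemma is as in \cite{S1,S2}.

\begin{lemma}\label{lem:tower}
Assume \NP.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All but finitely many generators in a given class form a sequence
$\alpha_0,\alpha_1,\ldots$ with strictly increasing actions and
$A(\alpha_k)^2/2k\to\Vol(Y,\lambda)$. For every $k\ge1$ and every base
point $z$, there is a $U$-curve from $\alpha_k$ to $\alpha_{k-1}$ through
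$(0,z)$.
\item The ratio $Q(L)/L^2$ has a finite positive limit as $L\to\infty$.
\item There are at most two elliptic orbits. If there are finitely many
hyperbolic orbits, then there are exactly two elliptic orbits.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:tower}]
By parity the differential is zero, so the generators are a basis of ECH.
By \ref{e:tower}, for a suitable $d$ there is exactly one generator
$\alpha_k$ in each degree $d+2k$ with $k\ge0$, there are only finitely many
other generators in the class, and $U\alpha_k=\alpha_{k-1}$ for $k\ge1$.
This gives the $U$-curves, and with them $A(\alpha_k)>A(\alpha_{k-1})$.
Since $c(\alpha_k)=A(\alpha_k)$, the Weyl law completes the proof of (a).
Summing over the $n$ classes gives $Q(L)/L^2\to n/(2\Vol(Y,\lambda))$,
which is (b).

If there are at least three elliptic orbits, then $Q(L)$ grows at least
like $L^3$. If there are at most one elliptic orbit and finitely many
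hyperbolic orbits, then $Q(L)=O(L)$. Both contradict (b).
\end{proof}

\begin{lemma}\label{lem:window}
Assume \NP. For every integer $m\ge0$ and every $c>0$ there is a number
$N(m,c)$ such that, for all $a\in\R$, at most $N(m,c)$ orbit sets $\Xi$
satisfy $|\Xi|\le m$ and $a\le A(\Xi)\le a+c$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:window}]
We use induction on $m$, the case $m=0$ being clear. If $a\le c$, then
$\Xi$ is one of the finitely many orbit sets of action at most $2c$. Let
$a>c$ and put $x=a/m$. A longest orbit of $\Xi$ has period in $[x,2mx]$.

Let $B$ be the number of simple orbits with period in $[x,2mx]$. Adding one
of them to a generator of action less than $x$ gives a generator of action
less than $(2m+1)x$. The added orbit can be recovered as the longest one.
Hence $B\le Q((2m+1)x)/Q(x)$. By Lemma~\ref{lem:tower}(b), and since
$Q(x)\ge1$, this ratio is bounded independently of $x>0$.

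So there are boundedly many choices for a longest orbit of $\Xi$. After
removing one copy of it, at most $N(m-1,c)$ choices remain for the rest.
\end{proof}

\subsection{Averages along the \texorpdfstring{$U$}{U} tower}

Fix the sequence $(\alpha_k)$ of Lemma~\ref{lem:tower}(a) in the class $0$.
For a function $f$ on orbit sets, write
$\Delta_kf=f(\alpha_k)-f(\alpha_{k-1})$. Say that an orbit set $\Theta$
\emph{lies in step $k$} if $\Mcal(\alpha_k,\Theta)$ and
$\Mcal(\Theta,\alpha_{k-1})$ are both nonempty. In that case
\begin{equation}\label{eq:between}
 f(\alpha_{k-1})\le f(\Theta)\le f(\alpha_k)
 \qquad\text{for $f=A$ and for every $f=\ell_\gamma$}.
\end{equation}
We attach three objects to step $k$.
\begin{itemize}[itemsep=2pt,topsep=4pt]
\item $Z_k$ is the set of hyperbolic orbits $\eta$ with
$\Delta_k\ell_\eta=0$.
\item $r_k=4-\Delta_k\rho$. By Lemma~\ref{lem:mean}, the nontrivial
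component $C$ of any $U$-curve from $\alpha_k$ to $\alpha_{k-1}$ satisfies
\begin{equation}\label{eq:rk}
 0\le2g(C)+h(C)\le r_k.
\end{equation}
\item $\nu_k=\sum_e\nu_k(e)$, summed over the elliptic orbits $e$. Here
$\nu_k(e)$ is the number of integers $m\ge0$ that occur as the multiplicity
of $e$ in an orbit set lying in step $k$.
\end{itemize}

\begin{lemma}\label{lem:average}
Assume \NP.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each hyperbolic orbit $\eta$, the number of $k\le K$ with
$\eta\notin Z_k$ is $O(\sqrt K)$.
\item There is an integer $W\ge1$ such that, for every $K$, at least half
of the $k\in\{1,\ldots,K\}$ satisfy $\max(\Delta_kA,r_k,\nu_k)\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:average}]
Put $L=A(\alpha_K)$, so that $L=O(\sqrt K)$. If $f$ is $A$, $\rho$ or a
fixed $\ell_\gamma$, then $|f|/A$ is bounded, and therefore
\begin{equation}\label{eq:telescope}
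 \sum_{k=1}^K\Delta_kf=f(\alpha_K)-f(\alpha_0)=O(\sqrt K).
\end{equation}
The numbers $\Delta_k\ell_\eta$ are nonnegative by Lemma~\ref{lem:link},
and they lie in $\frac1{2n}\Z$ by \eqref{eq:values}. This proves (a).

The three quantities in (b) are nonnegative, so it suffices to show that
their sums over $k\le K$ are $O(K)$. For $\Delta_kA$ and $r_k$ this follows
from \eqref{eq:telescope}. For an elliptic orbit $e$, consider
\[
 V=\bigcup_{0\le m\le L/A(e)}\bigl(m\theta_e+\tfrac1n\Z\bigr),
\]
where $m$ runs over integers. The union is disjoint because $\theta_e$ is
irrational. Let $\Theta$ lie in step $k\le K$. By \eqref{eq:values} and
\eqref{eq:between}, $\ell_e(\Theta)$ is a point of
$V\cap[\ell_e(\alpha_{k-1}),\ell_e(\alpha_k)]$, and this point determines
the multiplicity of $e$ in $\Theta$. Consecutive intervals share only an
endpoint. Hence
\[
 \sum_{k=1}^K\nu_k(e)\le K+\#\bigl(V\cap[\ell_e(\alpha_0),\ell_e(\alpha_K)]\bigr).
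\]
The set $V$ consists of $O(\sqrt K)$ cosets of $\frac1n\Z$, and the last
interval has length $O(\sqrt K)$. So the right side is $O(K)$. As there are
at most two elliptic orbits, (b) follows.
\end{proof}

\section{Breaking along a hyperbolic orbit}\label{sec:breaking}

Let $S_k$ be the sum of those orbits of $Z_k$ that occur in $\alpha_{k-1}$.

\begin{lemma}\label{lem:break}
Assume \NP. For every $k\ge1$ and every $\eta\in Z_k$, there is an orbit
set $\Theta$ lying in step $k$ such that
\[
 \Theta=\Theta^e+S_k+\Xi,
\]
where $\Xi$ is an orbit set that contains $\eta$ and satisfies
$|\Xi|\le3r_k+4$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:break}]
Let $(\R\times\sigma)\sqcup C$ be any $U$-curve from $\alpha_k$ to
$\alpha_{k-1}$. We first show that
\begin{equation}\label{eq:trivialpart}
 C\text{ has no end at an orbit of }Z_k,\qquad\text{and}\qquad\sigma^h=S_k.
\end{equation}
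Since $\alpha_k$ and $\alpha_{k-1}$ are generators, an end of $C$ at a
hyperbolic orbit $\gamma$ has multiplicity one. It contributes at least
$\frac12$ to \eqref{eq:link}, so $\gamma\notin Z_k$. It follows that every
orbit of $S_k$ occurs in $\sigma$. Conversely, let $\gamma$ be a hyperbolic
orbit in $\sigma$. Then $C$ is disjoint from $\R\times\gamma$. It has no
end at $\gamma$, since $\gamma$ has multiplicity one in $\alpha_k$ and
$\alpha_{k-1}$. So $\gamma\in Z_k$ by \eqref{eq:link}. This proves
\eqref{eq:trivialpart}.

Now let base points $z_j$ converge to a point $x\in\eta$, and choose
$U$-curves $(\R\times\sigma_j)\sqcup C_j$ from $\alpha_k$ to $\alpha_{k-1}$
through $(0,z_j)$. After passing to a subsequence, $\sigma_j=\sigma$ is
independent of $j$. The genus of $C_j$ is bounded by \eqref{eq:rk}. So
\ref{c:compact} gives orbit sets
\[
 \alpha_k-\sigma=\Theta_0,\ \Theta_1,\ \ldots,\ \Theta_p=\alpha_{k-1}-\sigma
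\]
and currents $\Dcal_i\in\Mcal(\Theta_{i-1},\Theta_i)$, one of which
contains a point over $x$.

The numbers $\ell_\eta(\Theta_i)$ are nonincreasing, and the first equals
the last. By Lemma~\ref{lem:link}, no nontrivial curve of any $\Dcal_i$
meets $\R\times\eta$. Hence the curve containing the point over $x$ is
$\R\times\eta$ itself, and $\eta$ occurs in some $\Theta_i$. Fix such an
$i$. By \eqref{eq:trivialpart}, $\eta$ occurs in neither $\Theta_0$ nor
$\Theta_p$. So there are nontrivial levels both above and below $\Theta_i$.
The ECH indices of the levels add up to $I(C_j)=2$. By \ref{c:low}, there
are exactly two nontrivial levels,
\[
 \Dcal^+\in\Mcal(\Theta_0,\Theta_i),\qquad
 \Dcal^-\in\Mcal(\Theta_i,\Theta_p),
\]
and each has a single nontrivial curve $D^\pm$, of Fredholm index one.
Adding the inequalities of Lemma~\ref{lem:mean} for $D^+$ and $D^-$ gives
\[
 h(D^+)\le6-\Delta_k\rho=r_k+2.
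\]

Put $\Theta=\Theta_i+\sigma$ and $\Xi=\Theta_i^h$. Adding $\R\times\sigma$
to $\Dcal^\pm$ shows that $\Theta$ lies in step $k$. By
\eqref{eq:trivialpart}, $\Theta^h=S_k+\Xi$. The trivial cylinders of
$\Dcal^+$ contribute at most $|\Theta_0^h|\le h(C_j)\le r_k$ to $|\Xi|$.
Each negative end of $D^+$ at a hyperbolic orbit contributes at most two,
by \ref{c:low}. Thus $|\Xi|\le r_k+2(r_k+2)$.
\end{proof}

\section{A bound on the number of hyperbolic orbits}\label{sec:finite}

\begin{proposition}\label{prop:finite}
Under \NP, there are only finitely many hyperbolic orbits.
\end{proposition}

\begin{proof}[\bf Proof of Proposition~\ref{prop:finite}]
Take $W$ from Lemma~\ref{lem:average}(b), and put $m=3W+4$ and
$M=mW^2N(m,W)$. Consider a step $k$ with
$\max(\Delta_kA,r_k,\nu_k)\le W$. For each $\eta\in Z_k$,
Lemma~\ref{lem:break} gives $\Theta=\Theta^e+S_k+\Xi$ with $\eta$ in $\Xi$
and $|\Xi|\le m$.

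There are at most two elliptic orbits and $\nu_k\le W$, so $\Theta^e$ takes
at most $W^2$ values as $\eta$ varies. Once $\Theta^e$ is fixed,
\eqref{eq:between} places $A(\Xi)$ in a fixed interval of length
$\Delta_kA\le W$. By Lemma~\ref{lem:window}, this leaves at most $N(m,W)$
choices for $\Xi$. Each of them contains at most $m$ orbits. Hence
$|Z_k|\le M$.

This bound holds for at least half of the $k\le K$, for every $K$. If there
were $M+1$ hyperbolic orbits, then by Lemma~\ref{lem:average}(a) they would
all belong to $Z_k$ for all but $O(\sqrt K)$ of the $k\le K$. This is
impossible for large $K$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:finite} and Lemma~\ref{lem:tower}(c), there are
finitely many hyperbolic orbits and exactly two elliptic orbits $e_1,e_2$.
We must show that there is no hyperbolic orbit.

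\medskip
\noindent\textbf{Step 1. Linking numbers are proportional to periods.}
Let $\gamma$ be a simple orbit, and let $a_1,a_2$ be integers with
$a_1A(e_1)+a_2A(e_2)>0$. For large $j$, the null-homologous generators
\[
 \beta=nj(e_1+e_2),\qquad\alpha=\beta+n(a_1e_1+a_2e_2)
\]
belong to the sequence $(\alpha_k)$. Since $\alpha$ has the larger action,
it comes later. So $\ell_\gamma(\alpha)\ge\ell_\gamma(\beta)$, that is,
$a_1\ell_\gamma(e_1)+a_2\ell_\gamma(e_2)\ge0$. By scaling and continuity,
the same inequality holds for all real $a_1,a_2$ with
$a_1A(e_1)+a_2A(e_2)\ge0$. Hence there is $c_\gamma\ge0$ with
\[
 \ell_\gamma(e_1)=c_\gamma A(e_1),\qquad\ell_\gamma(e_2)=c_\gamma A(e_2).
\]

\medskip
\noindent\textbf{Step 2. Hyperbolic orbits do not link $e_1$.}
The number $\ell_{e_1}(e_1)$ is irrational and $\ell_{e_1}(e_2)$ is
rational. So $c_{e_1}>0$, and $A(e_1)/A(e_2)$ is irrational. If $\gamma$ is
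hyperbolic, then $\ell_\gamma(e_1)$ and $\ell_\gamma(e_2)$ are both
rational. This forces $c_\gamma=0$, and so
$\ell_{e_1}(\gamma)=\ell_\gamma(e_1)=0$. Consequently
\begin{equation}\label{eq:ellipticaction}
 \ell_{e_1}(\Theta)=c_{e_1}A(\Theta^e)\qquad\text{for every orbit set }\Theta.
\end{equation}

\medskip
\noindent\textbf{Step 3. The contradiction.}
Suppose that $\eta$ is a hyperbolic orbit. Choose $k$ such that
$\Delta_kA<A(\eta)$ and $Z_k$ contains every hyperbolic orbit. This is
possible because, by \eqref{eq:telescope} and Lemma~\ref{lem:average}(a),
each of these finitely many conditions fails for only $O(\sqrt K)$ of the
$k\le K$. Then $S_k=\alpha_{k-1}^h$. Take $\Theta=\Theta^e+S_k+\Xi$ from
Lemma~\ref{lem:break}. By \eqref{eq:between} and
\eqref{eq:ellipticaction}, $A(\Theta^e)\ge A(\alpha_{k-1}^e)$. Therefore
\[
 A(\alpha_k)\ge A(\Theta)=A(\Theta^e)+A(\alpha_{k-1}^h)+A(\Xi)
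 \ge A(\alpha_{k-1})+A(\eta),
\]
contrary to the choice of $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Suppose that no simple orbit is positive hyperbolic. By
\cite[Proposition 1.9]{CHP}, a non-degenerate contact form on a closed
three-manifold with $b_1>0$ always has such an orbit. Hence $b_1(Y)=0$, and
Theorem~\ref{thm:two} shows that there are only two simple orbits.
\end{proof}

\end{document}
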